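\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Quantitative weak mixing along lines for random substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trevi\~no proved that, for a class of measures on sequences of substitutions, almost every deformation of a random substitution tiling of $\R^d$ gives a polynomially weakly mixing $\R^d$ action, provided that the first cohomology has more than $d$ positive Lyapunov exponents. We show that this condition is necessary and sufficient, for every minimal ergodic measure, and that it gives polynomial weak mixing of the individual one-parameter subflows. The exceptional directions are exactly those of a single proper linear subspace, which we identify. For a single substitution whose expansion factor has another Galois conjugate outside the closed unit disk, there are no exceptional directions.
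\end{abstract}
\maketitle
\tableofcontents

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{3}{|c|}{Index of Notation}\\
\hline
$\Sl_W(\lambda_0,r)$ & The $r$-neighborhood of $\lambda_0+W^\perp$ & \S\ref{sec:intro}\\
$P$ & Subspace of balanced vectors & \S\ref{sec:intro}\\
$L_n$, $T^{(n)}$ & Scale of level $n$, and the $n$-th desubstitution of $T$ & \S\ref{sec:back}\\
$H_x$, $h_n$, $c_h$ & Cohomology of $AP_x$, iterates of $h\in H_x$, cocycle of $h$ & \S\ref{sec:coh}\\
$F$, $\bar F$, $\psi$ & A deformation, its mean, and the deformed action & \S\ref{sec:coh}\\
$\Gamma_x(V)$, $|h|_V$ & Span of the returns close to $V$, and the norm of $h$ on it & \S\ref{sec:ret}\\
$Z_x(V)$, $u(V)$ & Classes growing slowly on $\Gamma(V)$, and their codimension & \S\ref{sec:ret}\\
\hline
\end{tabular}
\end{center}

\section{Introduction and statement of results}\label{sec:intro}

Let $\psi$ be an action of $\R^d$ on a compact metric space, preserving a probability measure $\nu$. Write $e(a)=e^{2\pi i a}$ and $U_sf=f\circ\psi_s$, and let $\|f\|_L$ be the sum of $\|f\|_\infty$ and the Lipschitz constant of $f$. The \textbf{spectral measure} of $f\in L^2(\nu)$ is determined by $\langle U_sf,f\rangle=\int e(\langle\lambda,s\rangle)\,d\mu_f(\lambda)$. Restricting the action to a subspace $W\subset \R^d$ replaces $\mu_f$ by its image under the orthogonal projection $\Pi_W$. Weak mixing of the restriction is therefore a question about the \textbf{slabs}
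$$\Sl_W(\lambda_0,r)=\{\lambda\in\R^d:|\Pi_W(\lambda-\lambda_0)|\le r\}.$$
We call $\psi$ \textbf{polynomially weakly mixing along $W$} if there are $C,\gamma>0$ such that
\begin{equation}\label{eq:pwm}
\mu_f(\Sl_W(\lambda_0,r))\le C\|f\|_L^2\,r^\gamma
\end{equation}
for all $\lambda_0\in\R^d$, $r>0$ and Lipschitz $f$ of zero average. For $W=\R^d$ this controls the mass of balls. For a line it controls the mass of neighborhoods of whole hyperplanes, which is a stronger property.

Property \eqref{eq:pwm} is equivalent to a power saving in $L^2$ for \textbf{twisted ergodic integrals}, by a computation due to Hof \cite{Hof}. Let $w_i$ be an orthonormal basis of $W$, and let $\mathcal A^W_R(f,\lambda_0)$ be the average of $e(-\langle\lambda_0,s\rangle)U_sf$ over the cube $\{\sum s_iw_i:|s_i|\le R\}$. Its squared $L^2$ norm is the $\mu_f$-integral of $\prod_i(\sin a_i/a_i)^2$, where $a_i=2\pi R\langle\lambda-\lambda_0,w_i\rangle$. Hence
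\begin{equation}\label{eq:hof}
4^{-d}\mu_f\big(\Sl_W(\lambda_0,\tfrac1{4R})\big)\le\|\mathcal A^W_R(f,\lambda_0)\|_{L^2}^2\le \mu_f\big(\Sl_W(\lambda_0,R^{-1/2})\big)+\frac dR\|f\|_{L^2}^2 .
\end{equation}

Power bounds for spectral measures were obtained by Bufetov and Solomyak for typical substitution flows \cite{BS1}, and by Forni \cite{F} and Bufetov--Solomyak \cite{BS2} for typical translation flows. In higher dimensions, Clark and Sadun \cite{CS} gave a cohomological condition for topological weak mixing of generic deformations of a substitution tiling. Trevi\~no \cite{T} proved polynomial weak mixing of the full $\R^d$ action for almost every deformation of a random substitution tiling, and his theorem is the starting point of this paper. Solomyak and Trevi\~no \cite{ST} revisited the case of one substitution, allowing rotations, and Marshall-Maldonado \cite{M} obtained logarithmic rates for undeformed self-affine tilings. In the negative direction, Marshall-Maldonado and Solomyak \cite{MS} recently showed that suspension flows over one-dimensional Salem substitutions never have a polynomial rate.

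These results all concern $W=\R^d$. Robinson, Rosenblatt and \c Sahin \cite{RRS} showed that the directions in which a weakly mixing planar action fails to be weakly mixing form a countable set, which can be arbitrary. They conjectured that weakly mixing substitution tilings of the plane with finite local complexity are typically weakly mixing in every direction. Projection theorems do not reach this question, since they transfer a bound for balls only to almost every direction. Here we decide, for almost every deformation, exactly which directions are polynomially weakly mixing.

\subsection{Statement of results}
The setting is that of \cite{T}; definitions are in \S\S\ref{sec:back}--\ref{sec:coh}. We are given compatible, uniformly expanding substitutions $S_1,\dots,S_N$ on polyhedral prototiles in $\R^d$. A sequence $x\in\Sigma_N=\{1,\dots,N\}^{\mathbb N}$ determines a tiling space $\Omega_x$ with translation action $\varphi$. It is chosen according to an ergodic shift-invariant measure $\mu$ which is \textbf{minimal}: some word of positive measure has a strictly positive substitution matrix. As in \cite{T}, the substitution maps between the tiling spaces are taken to be homeomorphisms. They act on $H^1(\Omega_x;\R)$, and $\dim Z^+\ge d$ denotes the number of positive Lyapunov exponents of this action, with multiplicity.

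A class in $H^1(\Omega_x;\R)$ is represented by a pattern-equivariant cocycle $c(T,t)$, whose mean over $T$ is a linear form $\bar c(t)$. A \textbf{deformation} is an $\R^d$-valued cocycle $F$ which is bi-Lipschitz in $t$, and the deformed action is defined by $\psi_{F(T,t)}T=\varphi_tT$. The classes of deformations form the open set $\mathcal M_x=\{[F]\in H^1(\Omega_x;\R^d):\det\bar F\ne0\}$.

\begin{definition}
A vector $v\in\R^d$ is \textbf{balanced} if for $\mu$-almost every $x$, every cocycle $c$ on $\Omega_x$ and every $\varepsilon>0$,
$$\sup_{T\in\Omega_x}|c(T,tv)-t\bar c(v)|=O(t^\varepsilon)\qquad(t\to\infty).$$
By the cocycle identity, the balanced vectors form a linear subspace $P=P_\mu$ of $\R^d$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mu$ be any minimal ergodic measure on $\Sigma_N$. Then $P\neq\R^d$ if and only if $\dim Z^+>d$, and the following hold for $\mu$-almost every $x$.
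\begin{enumerate}
\item[(i)] Suppose $\dim Z^+>d$. For Lebesgue almost every class in $\mathcal M_x$, every deformation $F$ in that class, and every compact set $D$ of unit vectors disjoint from $P$, there is a $C$ such that
$$\left\|\int_0^Re(-\omega t)\,f\circ\psi_{t\bar Fv}\,dt\right\|_{L^2}\le C\|f\|_L\,R^{1-\alpha}$$
for all $v\in D$, $\omega\in\R$, $R\ge1$ and Lipschitz $f$ of zero average. The exponent $\alpha>0$ depends only on $\mu$ and $D$.
\item[(ii)] Suppose $\dim Z^+>d$. For the same deformations there is a $C$ such that
$$\left|\int_{[-R,R]^d}e(-\langle\lambda,s\rangle)\,f(\psi_sT)\,ds\right|\le C\|f\|_L\,R^{d-\alpha_\mu}$$
for all $T\in\Omega_x$, $\lambda\in\R^d$, $R\ge1$ and Lipschitz $f$ of zero average. The exponent $\alpha_\mu>0$ depends only on $\mu$.
\item[(iii)] No deformation $F$ is polynomially weakly mixing along a nonzero subspace of $\bar FP$. In particular, if $\dim Z^+=d$, then no deformation gives a polynomially weakly mixing $\R^d$ action.
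\end{enumerate}
\end{theorem}

Thus, for a typical deformation, the flow in a given direction is polynomially weakly mixing if and only if that direction lies outside $\bar FP$.

\begin{corollary}\label{cor:main}
Consider a single primitive aperiodic substitution as above, with expansion factor $\ell$. If $\ell$ has a Galois conjugate $\ell'\ne\ell$ with $|\ell'|>1$, then $P=\{0\}$. Consequently almost every deformation is polynomially weakly mixing along every line, with exponent and constant independent of the line.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item The main theorem of \cite{T} gives the bound in (ii) for $\lambda$ in annuli. It assumes in addition that $\mu$ is positively simple, that it is postal (a generation condition on return vectors), and that the cocycle induced on a cylinder has a uniformly bounded conditional moment. Part (ii) removes these hypotheses. Parts (i) and (iii) have no counterpart in \cite{T}.
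\item Corollary \ref{cor:main} proves the conjecture of \cite{RRS} for these substitutions, with a rate and in all dimensions, if ``typically'' is read as ``for almost every deformation''. Part (iii) extends the phenomenon found in \cite{MS}, here for Lipschitz observables, to all dimensions and to random substitutions.
\item Every linear symmetry of the spaces $\Omega_x$ preserves $P$. So for planar tilings with a rotational symmetry of order at least three, $\dim Z^+>2$ already forces $P=\{0\}$.
\item Intermediate subspaces occur. On unit squares, take the product of $a\mapsto abaa$, $b\mapsto abab$ horizontally with $a\mapsto aaab$, $b\mapsto abbb$ vertically. The first factor is the square of period doubling and has eigenvalues $4,1$ on $H^1$, so horizontal vectors are balanced by the K\"unneth formula and \eqref{eq:growth} below. In the second factor the excess of $a$ over $b$ has mean zero and reaches $2^n$ on words of length $4^n$. Hence $P$ is the horizontal axis.
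\item The bound in (i) is an $L^2$ bound; no estimate along every individual orbit is claimed. The exponents are not optimized, and (i) and (ii) say nothing about a prescribed deformation.
\end{enumerate}
\end{remark}

The proofs in \cite{BS2,T} estimate integrals over supertiles by matrix Riesz products. For $d>1$ a segment is not a union of supertiles, so we replace this step by an inequality in $L^2$ (Proposition \ref{prop:veech}). It uses only return vectors which lie close to $W$, and it applies to every subspace $W$. Its source is the partial rigidity of substitution systems, exploited qualitatively by Dekking--Keane \cite{DK}, Host \cite{Host} and Solomyak \cite{So2}. We combine it with the vector form of the Erd\H os--Kahane argument \cite{F,BS2}. The outcome is that, up to a polynomially small mass, a slab is covered by few slabs of higher codimension. This permits a downward induction on $\dim W$.

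Sections \ref{sec:back} and \ref{sec:coh} contain background. Section \ref{sec:ret} relates $P$ to return vectors close to a subspace. The $L^2$ inequality is proved in \S\ref{sec:veech} and the covering statement in \S\ref{sec:EK}. Parts (i) and (ii) are proved in \S\ref{sec:proofs}, and part (iii) and the corollary in \S\ref{sec:bal}.

\section{Background: tilings and random substitutions}\label{sec:back}

The prototiles are finitely many labelled polyhedra of diameter at most $1$, each with a polyhedral cell structure. Tiles are their translates. The substitution $S_a$ dilates each prototile by $\ell_a>1$ and cuts the result into tiles. Put $\ell_-=\min\ell_a$, $\ell_+=\max\ell_a$ and $L_n=\ell_{x_1}\cdots\ell_{x_n}$. A \textbf{level-$n$ supertile} is the image of a tile under $S_{x_1}\cdots S_{x_n}$. \textbf{Compatibility} means that in every supertile any two tiles meet in a union of cells of each. So for each $r$ there are finitely many patches of radius $r$ up to translation, even as $x$ varies.

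The space $\Omega_x$ consists of the tilings all of whose patches occur in supertiles, and $\varphi_tT=T-t$. Let $B_r$ be the closed ball of radius $r$ about $0$. Two tilings \textbf{agree on $B_r$} if they have the same tiles meeting $B_r$. We use the usual metric, in which $T$ and $T'$ are $\varepsilon$-close when $T$ agrees on $B_{1/\varepsilon}$ with $\varphi_wT'$ for some $|w|\le\varepsilon$.

Fix a minimal ergodic measure $\mu$ for the left shift $\sigma$. Our standing assumption is that $S_{x_1}:\Omega_{\sigma x}\to\Omega_x$ is a homeomorphism for almost every $x$. For one primitive aperiodic substitution this is a theorem of Solomyak \cite{So1}. Define $T^{(n)}\in\Omega_{\sigma^nx}$ by $T=S_{x_1}\cdots S_{x_n}T^{(n)}$. Then $(\varphi_tT)^{(n)}=\varphi_{t/L_n}T^{(n)}$, and if $T^{(n)}$ and $T'^{(n)}$ agree on $B_r$ then $T$ and $T'$ agree on $B_{L_nr}$. Minimality of $\mu$ implies that almost every $\Omega_x$ is repetitive: each of its patches occurs in every sufficiently large ball of each of its tilings. The letters $x,y$ will always denote typical points of $\Sigma_N$.

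A Borel function on $\Omega_x$ is \textbf{$r$-local} if it takes equal values on tilings which agree on $B_r$. For Lipschitz $f$ and $r\ge1$ there is an $r$-local $f_r$ with
\begin{equation}\label{eq:approx}
\|f_r\|_\infty\le\|f\|_\infty,\qquad\|f-f_r\|_\infty\le C\|f\|_L/r .
\end{equation}
To construct it, choose one tiling containing each translation class of patches, and evaluate $f$ on the appropriate translate of that tiling.

The next lemma is a weak form of well-known deviation estimates.

\begin{lemma}\label{lem:ue}
There is a $\beta_0>0$ such that for almost every $x$, the action $\varphi$ has a unique invariant probability measure $m=m_x$, and
$$\left|\frac1{\mathrm{Vol}(p)}\int_pG(\varphi_tT)\,dt-m(G)\right|\le C_x\,r\,e^{-\beta_0n}\|G\|_\infty$$
for every bounded $r$-local $G$ with $r\ge1$, every $T\in\Omega_x$ and every level-$n$ supertile $p$ of $T$.
\end{lemma}

\begin{proof}
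Let $G$ be real and $j=\lfloor n/2\rfloor$. Averages over two level-$j$ supertiles of the same type differ by $O(r\|G\|_\infty/L_j)$. Up to this error, we may pretend that they depend only on the type. The vector of averages at each higher level is then obtained from the previous one by a stochastic matrix. Fix a word of positive measure with positive substitution matrix. Each occurrence of it contracts the oscillation of the vector by a fixed factor. By the ergodic theorem there are at least $c_\mu n$ disjoint occurrences between $j$ and $n$ when $n$ is large. Hence all level-$n$ averages, in all tilings, lie in an interval of the stated length. Filling a very large cube with level-$n$ supertiles shows that this interval contains the integral of $G$ against any invariant probability measure. By \eqref{eq:approx} there is only one such measure.
\end{proof}

By uniqueness, $T\mapsto T^{(n)}$ sends $m_x$ to $m_{\sigma^nx}$. Locally $m$ is the product of patch frequencies and Lebesgue measure. The frequencies are Borel functions of $x$, and they are positive for patches which occur.

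\section{Cohomology and deformations}\label{sec:coh}

\subsection{Cocycles}
A \textbf{cocycle} on $\Omega_x$ is a function $c:\Omega_x\times\R^d\to\R$ such that
$$c(T,s+t)=c(T,s)+c(\varphi_sT,t),\qquad|c(T,t)|\le C|t|,$$
and $c(\cdot,t)$ is $(|t|+r)$-local for some fixed $r$. A \textbf{coboundary} is a cocycle $\partial g(T,t)=g(\varphi_tT)-g(T)$ with $g$ local and Lipschitz. If $\chi$ is a compactly supported probability density, then $c^\chi(T,t)=\int c(\varphi_sT,t)\chi(s)\,ds$ differs from $c$ by the coboundary of $\int c(T,s)\chi(s)\,ds$. For smooth $\chi$ it is the integral of a smooth closed pattern-equivariant $1$-form. So cocycles modulo coboundaries form the first pattern-equivariant cohomology, which is the \v Cech cohomology $H^1(\Omega_x;\R)$ \cite{KP,Sa}.

The mean $\bar c(t)=\int c(T,t)\,dm(T)$ is linear in $t$ and depends only on the class of $c$. Moreover
\begin{equation}\label{eq:sublin}
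\sup_T|c(T,t)-\bar c(t)|=o(|t|)\qquad(|t|\to\infty).
\end{equation}
Indeed, if $\chi$ is uniform on a large cube, Lemma \ref{lem:ue} gives $|c^\chi(T,t)-\bar c(t)|\le\varepsilon$ for all $T$ and $|t|\le1$. Now sum along a segment and use that $c-c^\chi$ is bounded.

\subsection{Anderson--Putnam complexes}
We use the following standard facts; see \cite{AP,GM,Sa} and \cite[\S9]{T}. Gluing the collared tiles of $\Omega_x$ gives a finite polyhedral complex $AP_x$ and a continuous map $\pi:\Omega_x\to AP_x$ which records the position of the origin. Tilings which agree on $B_1$ have the same image. The substitution induces a map $\hat S_x:AP_{\sigma x}\to AP_x$ with $\hat S_x\pi=\pi S_{x_1}$. The complexes and maps are Borel functions of $x$ with finitely many values. Finally, $\Omega_x$ is the inverse limit of the $AP_{\sigma^nx}$, so $H^1(\Omega_x;\R)$ is the direct limit of their first cohomology spaces.

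Put $H_x=H^1(AP_x;\R)$ and $A_x=\hat S_x^*:H_x\to H_{\sigma x}$. For $h\in H_x$ write
$$h_n=A_{\sigma^{n-1}x}\cdots A_xh .$$
Fix a Euclidean norm on each of the finitely many spaces $H_x$, and the dual norm on homology. Choose $b$ and $A_0\ge2$ with $\dim H_x\le b$ and $\|A_x\|\le A_0$ for all $x$.

The map $H_x\to H^1(\Omega_x;\R)$ is onto for almost every $x$. To see this, let $k(x)$ be its rank, which is the eventual rank of $A_{\sigma^nx}\cdots A_x$. Then $k(x)\le k(\sigma x)$, so equality holds almost everywhere by invariance of $\mu$. The increasing images of the spaces $H_{\sigma^nx}$ in the direct limit therefore all coincide. By definition $\dim Z^+$ is the codimension of
$$Z_x^-=\{h\in H_x:\limsup\tfrac1n\log|h_n|\le0\}.$$

For each complex, represent a basis of $H^1(AP_x;\Z)$ by piecewise linear maps to $\R/\Z$. Compose with $\pi$, lift to $\R$ along orbits, and extend linearly. This gives a linear map $h\mapsto c_h$, where $c_h$ is a cocycle representing the image of $h$. We have $|c_h(T,t)|\le C|h||t|$, and $c_h(\cdot,t)$ is $(|t|+1)$-local. We record three further properties.

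First, if $k$ is an integral class, there is a $1$-local function $f_k$ of modulus one with
\begin{equation}\label{eq:circle}
f_k(\varphi_tT)=e(c_k(T,t))f_k(T).
\end{equation}
Second, homotopic circle-valued maps differ by a bounded real function, and only finitely many maps $\hat S_x$ occur. Hence, with $C$ independent of $x$,
\begin{equation}\label{eq:step}
|c_h(T,t)-c_{h_1}(T^{(1)},t/L_1)|\le C|h| .
\end{equation}
Third,
\begin{equation}\label{eq:growth}
C^{-1}|h_n|\le\sup_{T,\ |t|\le L_n}|c_h(T,t)|\le C\sum_{j\le n}|h_j| .
\end{equation}
The upper bound follows by iterating \eqref{eq:step}. For the lower bound, represent generators of $H_1(AP_{\sigma^nx};\Z)$ by loops made of boundedly many segments, each lying in a tile. The value of $h_n$ on such a loop is a sum of boundedly many terms $c_h(T,t)$ with $|t|\le L_n$.

\subsection{Deformations}
A \textbf{deformation} is an $\R^d$-valued cocycle $F$ such that the maps $F(T,\cdot)$ are uniformly bi-Lipschitz homeomorphisms of $\R^d$. By \eqref{eq:sublin}, $\bar F$ is invertible. Conversely every class in $\mathcal M_x$ contains a deformation (cf.\ \cite{JS}): averaging a smooth representative over a large cube makes its derivative uniformly close to $\bar F$.

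Apply $F(T,\cdot)$ to the tiles of $T$, labelling each by a large surrounding patch. This gives a bi-Lipschitz homeomorphism from $\Omega_x$ to the deformed tiling space. It conjugates translation on the latter to the action $\psi_{F(T,t)}T=\varphi_tT$, so we work with $\psi$ on $\Omega_x$.

Replacing $F$ by $\bar F^{-1}F$ replaces $\psi_s$ by $\psi_{\bar Fs}$. We may therefore restrict attention to \textbf{normalized} deformations, those with $\bar F=\mathrm{Id}$, whenever this is convenient. For each $F$ choose a linear map $h_F:\R^d\to H_x$ and a local Lipschitz function $g_F:\Omega_x\to\R^d$ with
\begin{equation}\label{eq:hF}
\langle\lambda,F\rangle=c_{h_F(\lambda)}+\partial\langle\lambda,g_F\rangle\qquad(\lambda\in\R^d).
\end{equation}

\begin{lemma}\label{lem:def}
Let $F$ be a deformation. The constants $C$ below depend on $x$ and $F$.
\begin{enumerate}
\item[(a)] If $F$ is normalized, there is an $r_F$ such that $U_s$ maps $r$-local functions to $(r+2|s|+r_F)$-local functions.
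\item[(b)] For Lipschitz $f$ we have $\|U_sf\|_L\le C(1+|s|)\|f\|_L$ and $\int|\lambda|^2d\mu_f\le C\|f\|_L^2$.
\item[(c)] The action $\psi$ has a unique invariant probability measure $\nu=Jm$, where $J$ is bounded and local. There is a $\beta\in(0,1)$, depending only on $\mu$, such that for all $T$ and $R\ge1$,
$$\left|(2R)^{-d}\int_{[-R,R]^d}f(\psi_sT)\,ds-\nu(f)\right|\le C\|f\|_LR^{-\beta}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:sublin}, $F(T,t)=s$ implies $|t|\le2|s|+C$. If $T'$ agrees with $T$ on $B_{r+2|s|+r_F}$ and $r_F$ is large, then $F(T',t)=s$ too. So $\psi_sT=\varphi_tT$ and $\psi_sT'=\varphi_tT'$ agree on $B_r$.

(b) We may assume $F$ normalized. Let $T,T'$ be $\varepsilon$-close. Then $T'=\psi_wT''$ with $|w|\le C\varepsilon$, where $T''$ agrees with $T$ on $B_{1/\varepsilon}$. If $2|s|+r_F\le1/(2\varepsilon)$, then $\psi_sT$ and $\psi_sT''$ agree on $B_{1/(2\varepsilon)}$, so $\psi_sT$ and $\psi_sT'$ are $C\varepsilon$-close. Otherwise $C(1+|s|)\varepsilon$ exceeds the diameter of $\Omega_x$. This proves the first bound. The second follows from $\|U_sf-f\|_\infty\le C|s|\|f\|_L$ and Fatou's lemma as $s\to0$.

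(c) Let $J_0(T)=|\det D_tF(T,0)|$, with $J_0=1$ where the derivative does not exist. This is bounded and local. The integral of $f(\psi_sT)$ over the cube equals the integral of $(fJ_0)(\varphi_tT)$ over a bi-Lipschitz image of the cube. Take $n=\lfloor\log R/(2\log\ell_+)\rfloor$, so that $L_n\le R^{1/2}$. Up to volume $O(R^{d-1/2})$, this image is a union of level-$n$ supertiles. Apply Lemma \ref{lem:ue} to $f_rJ_0$ with $r=e^{\beta_0n/2}$, use \eqref{eq:approx}, and compare with the case $f=1$. This gives the estimate with $J=J_0/m(J_0)$, and the estimate implies unique ergodicity.
\end{proof}

\section{Return vectors close to a subspace}\label{sec:ret}

\subsection{Regular returns}
Let $R\ge1$, and suppose that $T\in\Omega_y$ and $\varphi_\tau T$ agree on $B_R$. Then $t\mapsto\pi(\varphi_{t\tau}T)$, $0\le t\le1$, is a loop in $AP_y$. If $z\in H_1(AP_y;\R)$ is its class, we call $(\tau,z)$ an \textbf{$R$-return} for $y$, realized by $T$. In this case $c_h(T,\tau)=h(z)$ for all $h\in H_y$.

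Let $E(\tau,z)\subset\Omega_y$ be the set of tilings which realize $(\tau,z)$ as a $1$-return. Pushing the loop forward by the maps $\hat S$ gives, for $h\in H_x$ and a return for $\sigma^nx$,
\begin{equation}\label{eq:period}
c_h(T,L_n\tau)=h_n(z)\qquad\text{whenever }T^{(n)}\in E(\tau,z).
\end{equation}

\begin{definition}
Let $K\ge1$. A return $(\tau,z)$ for $y$ is \textbf{$K$-regular} if $|\tau|\le K$, $|z|\le K$, and
\begin{equation}\label{eq:reg}
\int G\,dm_y\le K\int_{E(\tau,z)}G\,dm_y\qquad\text{for every $1$-local }G\ge0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reg}
If $R$ is large enough, depending on $y$, then every $R$-return for $y$ is $K$-regular for some $K$.
\end{lemma}

\begin{proof}
Call the tiles meeting $p+B_1$ the surrounding of a tile $p$. Up to translation there are finitely many tiles with surroundings, say $p_1,\dots,p_k$, with frequencies $a_i$. A $1$-local function $G$ is described by functions $G_i$ on the $p_i$, and $\int G\,dm_y=\sum_ia_i\int_{p_i}G_i$. By repetitivity, for large $R$ every tiling has a copy of each $p_i$, with the right surrounding, inside $B_{R-1}$.

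Let $T_0$ realize the $R$-return $(\tau,z)$. Let $Q$ be the patch of tiles of $T_0$ meeting $B_{R+|\tau|}$, and $a>0$ its frequency. For $|s|\le R-1$, the tilings $\varphi_sT_0$ and $\varphi_{s+\tau}T_0$ agree on $B_1$, and the corresponding loop varies continuously with $s$. So $\varphi_sT_0\in E(\tau,z)$, and the same holds for every tiling containing $Q-s$. Letting $s$ range over the copy of $p_i$ gives $\int_{E(\tau,z)}G\,dm_y\ge a\int_{p_i}G_i$ for each $i$. Thus \eqref{eq:reg} holds once $K\ge\sum a_i/a$.
\end{proof}

\subsection{The cocycle attached to a subspace}
For a nonzero subspace $V\subset\R^d$ put
$$\Gamma_y(V,R)=\mathrm{span}\{z:(\tau,z)\text{ is an $R$-return for $y$ with }\dist(\tau,V)\le1/R\}.$$
These spaces decrease with $R$, so for large $R$ they equal a fixed space $\Gamma_y(V)$. Let $\Ann_y(V)\subset H_y$ be its annihilator. Let $|h|_V=\dist(h,\Ann_y(V))$, which is the norm of $h$ restricted to $\Gamma_y(V)$.

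Only countably many pairs $(\tau,z)$ occur as $y$ varies. Whether a given pair is an $R$-return, or is $K$-regular, is a Borel condition on finitely many patch frequencies. So all these objects are Borel in $y$.

Substituting an $R$-return $(\tau,z)$ for $\sigma y$ gives the $R$-return $(\ell_{y_1}\tau,\hat S_{y*}z)$ for $y$. Hence $\hat S_{y*}\Gamma_{\sigma y}(V,R)\subset\Gamma_y(V,R/\ell_+)$ for large $R$. It follows that
\begin{equation}\label{eq:equiv}
A_y\Ann_y(V)\subset\Ann_{\sigma y}(V),\qquad|A_yh|_V\le A_0|h|_V .
\end{equation}
So $A$ induces a bounded cocycle on the quotients $H_y/\Ann_y(V)$. Define
$$Z_x(V)=\{h\in H_x:\limsup\tfrac1n\log|h_n|_V\le0\},\qquad Y_x(V)=H_x/Z_x(V),$$
and give $Y_x(V)$ the quotient norm.

We apply the one-sided Oseledets theorem \cite{Ru}, which does not require invertibility, to the quotient cocycle. It says that $u(V):=\dim Y_x(V)$ is constant almost everywhere. It also gives $|h_n|_V\le e^{o(n)}|h|_V$ uniformly on $Z_x(V)$, and $|h_n|_V\ge e^{(\chi_V-o(1))n}|h|$ uniformly on the orthogonal complement of $Z_x(V)$. Here $\chi_V$ is the least positive exponent. Fix $\kappa=\kappa(V)$ with $0<\kappa<\min\{\chi_V,\log\ell_+\}$. Splitting $h$ into its two components shows that for almost every $x$ and all large $n$,
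\begin{equation}\label{eq:osel}
|h|_V\le1\ \text{ and }\ |h_n|_V\le1\quad\Longrightarrow\quad\dist(h,Z_x(V))\le e^{-\kappa n}.
\end{equation}

\begin{lemma}\label{lem:slow}
For almost every $x$, every $h\in Z_x(V)$ and every $\varepsilon>0$, there is a $C$ such that $|c_h(T,v)|\le C(1+|v|)^\varepsilon$ for all $T\in\Omega_x$ and $v\in V$.
\end{lemma}

\begin{proof}
Let $\Lambda(y)$ be the least constant such that $|c_a(T,v)|\le\Lambda(y)|a|$ for all $a\in\Ann_y(V)$, $T\in\Omega_y$ and $v\in V$. We first show that it is finite.

Take $R$ with $\Gamma_y(V,R)=\Gamma_y(V)$. Partition $\Omega_y$ into at most $C(R)$ sets so that, for $T',T''$ in the same set, $T'$ agrees on $B_R$ with $\varphi_wT''$ for some $|w|\le1/R$. Put $\hat v=v/|v|$ and consider the tilings $\varphi_{t\hat v}T$ at integer times $0\le t\le|v|$. Let $t_0=0$. Let $t_i'$ be the last such time at which the orbit lies in the same set as at time $t_i$, and let $t_{i+1}=t'_i+1$. This process ends after at most $C(R)$ steps. For a suitable $w$, the vector $(t_i'-t_i)\hat v+w$ gives an $R$-return within $1/R$ of $V$, realized by $\varphi_{t_i\hat v}T$, and $c_a$ vanishes on it. So each step contributes $O(|a|)$ to $c_a(T,v)$, and $\Lambda(y)$ is bounded in terms of $R$.

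In particular $\Lambda$ is bounded on a set of positive measure. By the ergodic theorem, the orbit of $x$ visits this set between times $j$ and $j+o(j)$. By \eqref{eq:step} and \eqref{eq:equiv}, $\Lambda(y)\le A_0\Lambda(\sigma y)+C$. Therefore $\Lambda(\sigma^jx)\le e^{o(j)}$.

Now let $h\in Z_x(V)$, and let $p^j$ be the component of $h_j$ orthogonal to $\Ann_{\sigma^jx}(V)$. Then $|p^j|=|h_j|_V\le e^{o(j)}$. Put $a^0=h-p^0$ and $a^j=A_{\sigma^{j-1}x}p^{j-1}-p^j$. By \eqref{eq:equiv}, $a^j\in\Ann_{\sigma^jx}(V)$, and $|a^j|\le e^{o(j)}$. Applying \eqref{eq:step} to $p^0,p^1,\dots$ in turn gives
$$c_h(T,v)=\sum_{j=0}^nc_{a^j}(T^{(j)},v/L_j)+c_{p^n}(T^{(n)},v/L_n)+O\Big(\sum_{j<n}|p^j|\Big).$$
For the least $n$ with $L_n\ge|v|$, the right side is at most $e^{o(n)}$ in absolute value.
\end{proof}

\begin{proposition}\label{prop:u}
We have $u(V)\ge\dim V$, and $u(V)>\dim V$ if $V\not\subset P$. Moreover $u(\R^d)=\dim Z^+$, and $P=\R^d$ if and only if $\dim Z^+=d$.
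\end{proposition}

\begin{proof}
The map $H_x\to V^*$, $h\mapsto\bar c_h|_V$, is onto because linear forms are cocycles. It vanishes on $Z_x(V)$ by Lemma \ref{lem:slow}. So $u(V)\ge\dim V$, and in case of equality its kernel is $Z_x(V)$. In that case, for any cocycle $c$, the cocycle $c-\bar c$ is cohomologous to $c_h$ for some $h\in Z_x(V)$. Then Lemma \ref{lem:slow} gives $V\subset P$.

Clearly $Z_x^-\subset Z_x(\R^d)$. The reverse inclusion follows from Lemma \ref{lem:slow} and the lower bound in \eqref{eq:growth}. So $u(\R^d)=\dim Z^+$, and $\dim Z^+=d$ implies $P=\R^d$. Conversely, if $P=\R^d$, then \eqref{eq:growth} shows that $Z_x^-$ contains every $h$ with $\bar c_h=0$. These classes have codimension $d$.
\end{proof}

\section{A directional quantitative Veech criterion}\label{sec:veech}

Let $F$ be a normalized deformation, and let $(\tau,z)$ be a return for $\sigma^jx$. The corresponding \textbf{deformed return vector} $s\in\R^d$ is defined by
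\begin{equation}\label{eq:s}
\langle\lambda,s\rangle=(h_F(\lambda))_j(z)\qquad(\lambda\in\R^d).
\end{equation}
Given a subspace $W$, write $s^\parallel=\Pi_Ws$ and $s^\perp=s-s^\parallel$. In this section $\|\cdot\|$ is the norm of $L^2(\nu)$.

\begin{lemma}\label{lem:key}
For each $K$ there is a $j_0=j_0(x,F,K)$ with the following property. Let $j\ge j_0$, let $W$ be a subspace, and let $(\tau,z)$ be a $K$-regular return for $\sigma^jx$ with $\dist(\tau,W)\le1/10$. For $\lambda_0\in\R^d$ define
$$\mathsf A=\tfrac12\big(I+e(-\langle\lambda_0,s^\parallel\rangle)U_{s^\parallel}\big),\qquad\mathsf B=\tfrac1{4\sqrt K}(U_s-I).$$
If $g$ is bounded and $(L_j/2)$-local, then $\mathsf Ag$ and $\mathsf Bg$ are $5KL_j$-local, and
$$\|\mathsf Ag\|^2+\|\mathsf Bg\|^2\le\|g\|^2 .$$
\end{lemma}

\begin{proof}
Choose $j_0$ so that for $j\ge j_0$ the functions $J$ and $g_F$ are $L_j$-local, $r_F\le L_j/10$, and $|F(T,t)-t|\le L_j/10$ whenever $|t|\le KL_j$. The last condition can be met by \eqref{eq:sublin}.

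Let $E=\{T:T^{(j)}\in E(\tau,z)\}$. For $T\in E$, the tilings $T$ and $\varphi_{L_j\tau}T$ agree on $B_{L_j}$. By \eqref{eq:hF} and \eqref{eq:period}, $F(T,L_j\tau)=s$, that is, $\varphi_{L_j\tau}T=\psi_sT$. Hence
\begin{equation}\label{eq:onE}
U_sg=g\quad\text{on }E .
\end{equation}
Also $|s-L_j\tau|\le L_j/10$, so $|s|\le2KL_j$ and $|s^\perp|\le L_j/5$. The locality of $\mathsf Ag$ and $\mathsf Bg$ now follows from Lemma \ref{lem:def}(a). The same lemma shows that
$$g'=e(\langle\lambda_0,s^\parallel\rangle)U_{s^\perp}g$$
is $L_j$-local, since $\frac12+\frac25+\frac1{10}=1$. This is the one place where we use that $\tau$ is close to $W$.

Thus $|g-g'|^2J$ is a $1$-local function of $T^{(j)}$. By \eqref{eq:reg} and \eqref{eq:onE},
$$\|g-g'\|^2\le K\int_E|g-g'|^2d\nu=K\int_E|U_sg-g'|^2d\nu\le K\|U_sg-g'\|^2 .$$
Let $U'=e(-\langle\lambda_0,s^\parallel\rangle)U_{s^\parallel}$. Since $U_{s^\perp}$ is unitary, $\|U_sg-g'\|=\|U'g-g\|$. The triangle inequality gives $\|U_sg-g\|\le2\sqrt K\,\|U'g-g\|$. By the parallelogram law,
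$$\|\mathsf Bg\|^2\le\tfrac14\|U'g-g\|^2=\|g\|^2-\|\mathsf Ag\|^2 .\qedhere$$
\end{proof}

From now on $r_n=\ell_+^{-2n}$, and $q=q(K)$ is an integer with $\ell_-^q\ge10K$.

\begin{proposition}[Directional Veech criterion]\label{prop:veech}
Let $n$ be large enough, depending on $K$. Let $\mathcal I\subset[j_0,n]$ be a nonempty set of integers, any two of which differ by at least $q$. For each $j\in\mathcal I$ take a $K$-regular return for $\sigma^jx$ whose vector is within $1/10$ of $W$, and let $s_j$ be its deformed return vector. Then for every $\lambda_0$ and every bounded $(L_{\min\mathcal I}/2)$-local $g$,
$$\int_{\Sl_W(\lambda_0,r_n)}\ \prod_{j\in\mathcal I}\Big(1+\frac1K\|\langle\lambda,s_j\rangle\|_{\R/\Z}^2\Big)\,d\mu_g(\lambda)\le2\|g\|^2 .$$
\end{proposition}

\begin{proof}
We have $5KL_j\le L_{j+q}/2$. So the two functions produced by Lemma \ref{lem:key} at one level of $\mathcal I$ satisfy its hypothesis at the next. Apply the lemma at all levels of $\mathcal I$ in increasing order. The squared norms of the resulting $2^{\#\mathcal I}$ functions have sum at most $\|g\|^2$. By the spectral theorem this says that
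$$\int\prod_{j\in\mathcal I}\Big(\cos^2\big(\pi\langle\lambda-\lambda_0,s_j^\parallel\rangle\big)+\frac1{4K}\sin^2\big(\pi\langle\lambda,s_j\rangle\big)\Big)\,d\mu_g(\lambda)\le\|g\|^2 .$$
Since $|\sin\pi a|\ge2\|a\|_{\R/\Z}$, the $j$-th factor is at least its cosine term times $1+\|\langle\lambda,s_j\rangle\|^2_{\R/\Z}/K$. On the slab, $|\langle\lambda-\lambda_0,s_j^\parallel\rangle|\le2K\ell_+^{-n}$. So the product of the at most $n$ cosine terms is at least $1/2$ there when $n$ is large.
\end{proof}

\section{The Erd\H os--Kahane method near a subspace}\label{sec:EK}

For a deformation $F$, let $F^V:\R^d\to Y_x(V)$ be the composition of $h_F$ with the quotient map. By \eqref{eq:growth}, the kernel of $H_x\to H^1(\Omega_x;\R)$ lies in $Z^-_x\subset Z_x(V)$. Hence $F^V$ depends only on $[F]$, and
\begin{equation}\label{eq:onto}
[F]\mapsto F^V\ \text{ extends to a linear surjection }\ H^1(\Omega_x;\R^d)\to\mathrm{Hom}(\R^d,Y_x(V)).
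\end{equation}

The counting in the next proof is done one substitution at a time, so that the matrices are bounded, much as in Forni's continuous-time argument \cite{F}. We do not induce on a cylinder, and so no moment condition arises.

\begin{proposition}\label{prop:EK}
Let $V\ne\{0\}$ be a subspace, $\kappa=\kappa(V)$ and $\eta>0$. There are a $\gamma>0$ and a neighborhood $\mathcal U$ of $V$ in the Grassmannian, depending only on $\mu,V,\eta$, with the following property. For almost every $x$ and all large $n$ there is a set $X_n\subset Y_x(V)$ of at most $e^{\eta n}$ points such that, for every normalized deformation $F$,
$$\mu_f\big\{\lambda\in\Sl_W(\lambda_0,r_n):\dist(F^V\lambda,X_n)>e^{-\kappa n}\big\}\le Ce^{-\gamma n}\|f\|_L^2$$
for all $W\in\mathcal U$, $\lambda_0\in\R^d$ and Lipschitz $f$. The constant $C$ does not depend on $n,W,\lambda_0,f$, and the sets $X_n$ do not depend on $F$.
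\end{proposition}

\begin{proof}
\emph{Choice of constants.} Choose $Q=Q(A_0,b)$ such that, for any $\epsilon$, a set of diameter $A_0\epsilon$ in $\R^b$ can be cut into $Q$ sets of diameter at most $\epsilon$. Choose $\delta\in(0,1/8)$ so small that for large $n$
\begin{equation}\label{eq:delta}
e^{b\delta n}Q^{4\delta n}\sum_{i\le4\delta n}\binom ni\le e^{\eta n/2}.
\end{equation}
Let $\mathcal G_K$ be the set of $y$ which have $K$-regular returns $(\tau_i,z_i)$, $1\le i\le b$, not necessarily distinct, such that
$$\dist(\tau_i,V)\le\tfrac1{20},\qquad z_i\in\Gamma_y(V),\qquad|h|_V\le K\max_i|h(z_i)|\quad(h\in H_y).$$
By the definition of $\Gamma_y(V)$ and Lemma \ref{lem:reg}, these Borel sets increase to a set of full measure. Fix $K$ with $\mu(\mathcal G_K)>1-\delta$, and set
$$\epsilon=\frac1{4KA_0},\qquad\rho=\frac\epsilon{2K},\qquad\mathcal U=\Big\{W:\|\Pi_W-\Pi_V\|<\frac1{20K}\Big\}.$$
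Then $\dist(\tau_i,W)\le1/10$ for $W\in\mathcal U$.

Call a level $j$ \emph{good} if $\sigma^jx\in\mathcal G_K$, and fix returns $(\tau_{j,i},z_{j,i})$ as above at each good level. For large $n$, at most $2\delta n$ levels in $[1,n]$ are not good. Call $j$ \emph{resonant} for $h\in H_x$ if it is good and $\|h_j(z_{j,i})\|_{\R/\Z}\le\rho$ for all $i$. Let $\mathcal R_n$ be the set of $h$ with $|h|\le e^{\delta n}$ which have at most $4\delta n$ non-resonant levels in $[1,n]$.

\smallskip
\emph{Covering $\mathcal R_n$.} Suppose that $j$ is resonant for both $h$ and $h'$, and that $|h_{j-1}-h'_{j-1}|_V\le\epsilon$. By \eqref{eq:equiv}, each number $(h_j-h_j')(z_{j,i})$ has absolute value at most $KA_0\epsilon=1/4$. It is also within $2\rho$ of an integer, and that integer must be $0$. Hence $|h_j-h'_j|_V\le2K\rho=\epsilon$.

Now consider the elements of $\mathcal R_n$ with a prescribed set of non-resonant levels. Cut them into $C_Ke^{b\delta n}$ pieces of diameter at most $\epsilon$. For $j=1,\dots,n$ in turn, refine the pieces so that their images at level $j$ have $|\cdot|_V$-diameter at most $\epsilon$. At a resonant level no refinement is needed, as we just saw. At any other level it suffices to cut each piece into $Q$ parts. By \eqref{eq:delta}, for large $n$ this divides $\mathcal R_n$ into at most $e^{\eta n}$ pieces in all. Choose a point in each piece, and let $X_n$ be the image of these points in $Y_x(V)$. By \eqref{eq:osel}, the image of every $h\in\mathcal R_n$ is within $e^{-\kappa n}$ of $X_n$.

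\smallskip
\emph{The remaining mass.} It remains to bound the mass of those $\lambda$ in the slab with $h_F(\lambda)\notin\mathcal R_n$. By Lemma \ref{lem:def}(b), the set where $|h_F(\lambda)|>e^{\delta n}$ has mass at most $Ce^{-2\delta n}\|f\|_L^2$. Let $\mathcal N$ be the rest.

For $\lambda\in\mathcal N$ there are more than $4\delta n$ non-resonant levels. At least $\delta n$ of them are good and lie in $(\delta n,n]$. At each of these, \eqref{eq:s} gives an $i$ with $\|\langle\lambda,s_{j,i}\rangle\|_{\R/\Z}>\rho$. So there are an index $i$ and a residue class modulo $q$ which account for at least $\delta n/(bq)$ such levels.

Let $g=f_r$ be as in \eqref{eq:approx}, with $r=\ell_-^{\delta n}/2$. For each of the $bq$ choices of an index and a residue class, apply Proposition \ref{prop:veech} to the good levels of that class in $(\delta n,n]$. This is allowed once $\delta n\ge j_0$. Markov's inequality gives
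$$\mu_g(\mathcal N)\le2bq\,(1+\rho^2/K)^{-\delta n/(bq)}\|f\|_\infty^2 .$$
Finally, $\mu_f(\mathcal N)\le2\mu_g(\mathcal N)+2\|f-g\|^2_{L^2}$, and the last term is at most $C\ell_-^{-2\delta n}\|f\|_L^2$. All three exponential rates are independent of $x$ and $F$.
\end{proof}

\section{Proofs of the uniform rates}\label{sec:proofs}

In this section $u=\dim Z^+>d$.

\subsection{Balls}
\begin{proposition}\label{prop:balls}
There is a $\gamma_d>0$, depending only on $\mu$, such that for almost every $x$ and almost every class in $\mathcal M_x$, every deformation in the class satisfies \eqref{eq:pwm} with $W=\R^d$ and $\gamma=\gamma_d$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:EK} with $V=\R^d$ and $\eta=\kappa/4$. The space $Y=Y_x(\R^d)$ has dimension $u$. Classes in $Z_x(\R^d)$ have mean zero and $\bar F$ is invertible, so $F^V$ is injective. Its image is a point of the Grassmannian $\Gr(d,Y)$, and it does not change when $F$ is normalized. By \eqref{eq:onto}, the resulting map $\mathcal M_x\to\Gr(d,Y)$ is a submersion, so preimages of null sets are null.

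Let $\mathfrak B_n$ be the set of $d$-planes which contain a vector of length at least $e^{-\eta n}$ within $e^{-\kappa n}$ of $X_n$. Such a plane makes an angle $O(e^{-(\kappa-\eta)n})$ with one of at most $e^{\eta n}$ lines. The $d$-planes making an angle at most $a$ with a given line have rotation-invariant measure $O(a^{u-d})$. So $\mathfrak B_n$ has measure $O(e^{\eta n-(\kappa-\eta)n})=O(e^{-\kappa n/2})$. By the Borel--Cantelli lemma, for almost every class the image of $F^V$ lies in only finitely many $\mathfrak B_n$.

Let $F$ be the normalization of a deformation in such a class. For large $n$, the condition $\dist(F^V\lambda,X_n)\le e^{-\kappa n}$ forces $|\lambda|\le Ce^{-\eta n}$. If $f$ has zero average, this ball has mass at most $Ce^{-2\beta\eta n}\|f\|_L^2$, by Lemma \ref{lem:def}(c) and \eqref{eq:hof}. Hence
$$\mu_f(\Sl_{\R^d}(\lambda_0,r_n))\le C(e^{-\gamma n}+e^{-2\beta\eta n})\|f\|_L^2$$
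for all $\lambda_0$. Since $r_n$ is a geometric sequence, this gives \eqref{eq:pwm}. Undoing the normalization changes spectral measures by a linear map, which affects only the constant.
\end{proof}

\subsection{Slabs}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
It suffices to treat one set $D$, since countably many such sets contain all the others. Let $\mathcal W_k$ be the compact set of $k$-dimensional subspaces which meet $D$. We prove the following by downward induction on $k$.
\begin{quote}
There is a $\gamma_k=\gamma_k(\mu,D)>0$ such that, for almost every $x$ and almost every class, the normalization of every deformation in the class satisfies \eqref{eq:pwm} with exponent $\gamma_k$ and one constant $C$ for all $W\in\mathcal W_k$.
\end{quote}
The case $k=d$ is Proposition \ref{prop:balls}. The case $k=1$ gives (i), by \eqref{eq:hof}.

Let $1\le k<d$ and assume the statement for $k+1$. For each $V\in\mathcal W_k$, apply Proposition \ref{prop:EK} with $\eta=\kappa(V)\gamma_{k+1}/2$. Finitely many of the resulting neighborhoods cover $\mathcal W_k$. So we may fix $V$ and consider only $W\in\mathcal U\cap\mathcal W_k$.

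Since $V$ meets $D$, it is not contained in $P$, and $u(V)\ge k+1$ by Proposition \ref{prop:u}. As $d\ge k+1$ too, \eqref{eq:onto} shows that $F^V$ has rank at least $k+1$ for all classes outside a proper algebraic subset. Normalizing does not change the rank. Let $F$ be normalized, and let $\varsigma>0$ be the $(k+1)$-st singular value of $F^V$.

The space $W^\perp$ has codimension $k$, so the restriction of $F^V$ to it has norm at least $\varsigma$. Choose a unit vector $w\in Y_x(V)$ such that $\xi=(F^V)^*w$ satisfies $|\Pi_{W^\perp}\xi|\ge\varsigma$. Then
$$W'=W+\R\xi\in\mathcal W_{k+1}.$$
Suppose that $\lambda,\lambda'\in\Sl_W(\lambda_0,r_n)$ have images under $F^V$ within $e^{-\kappa n}$ of the same point of $X_n$. Then
$$|\Pi_W(\lambda-\lambda')|\le2r_n\le2e^{-\kappa n},\qquad|\langle\lambda-\lambda',\xi\rangle|\le2e^{-\kappa n}.$$
Hence $|\Pi_{W'}(\lambda-\lambda')|\le Ce^{-\kappa n}$, where $C$ depends only on $\varsigma$ and $\|F^V\|$. So the part of $\Sl_W(\lambda_0,r_n)$ which Proposition \ref{prop:EK} does not estimate is covered by $e^{\eta n}$ slabs of the form $\Sl_{W'}(\lambda',Ce^{-\kappa n})$. For $f$ of zero average, the inductive hypothesis gives
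$$\mu_f(\Sl_W(\lambda_0,r_n))\le C\big(e^{-\gamma n}+e^{\eta n}e^{-\kappa\gamma_{k+1}n}\big)\|f\|_L^2=C\big(e^{-\gamma n}+e^{-\eta n}\big)\|f\|_L^2 ,$$
uniformly in $W$ and $\lambda_0$. This is the statement for $k$.
\end{proof}

\subsection{Bounds for every tiling}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We use the averaging argument of Venkatesh \cite[Lemma 3.1]{V}, which is also used in \cite{T}. Put $R'=R^{\beta/2}$ and $G=\mathcal A^{\R^d}_{R'}(f,\lambda)$. By Proposition \ref{prop:balls} and \eqref{eq:hof}, $\nu(|G|)\le C\|f\|_L(R')^{-a}$ with $a=\min\{\gamma_d,1\}/4$. By Lemma \ref{lem:def}(b), $\||G|\|_L\le CR'\|f\|_L$. Translating the cube $[-R,R]^d$ by a vector of length $O(R')$ changes it by a set of volume $O(R'R^{d-1})$. Therefore
$$\left|\int_{[-R,R]^d}e(-\langle\lambda,s\rangle)f(\psi_sT)\,ds\right|\le\int_{[-R,R]^d}|G(\psi_sT)|\,ds+CR'R^{d-1}\|f\|_\infty .$$
By Lemma \ref{lem:def}(c), the right side is at most $C\|f\|_LR^d(R^{-a\beta/2}+R^{-\beta/2})$.
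\end{proof}

\section{Balanced directions}\label{sec:bal}

Let $H_x^0=\{h\in H_x:\bar c_h=0\}$. Applying the definition of $P$ to bases of $P$ and of $H_x^0$ gives, for almost every $x$ and every $\varepsilon>0$,
\begin{equation}\label{eq:bal}
|c_h(T,v)|\le C_\varepsilon|h|(1+|v|)^\varepsilon\qquad(h\in H^0_x,\ v\in P,\ T\in\Omega_x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $F$ be normalized and $P\ne\{0\}$. Slabs for a subspace of $P$ contain the slabs for $P$, so it is enough to show that \eqref{eq:pwm} fails for $W=P$. We construct approximate eigenfunctions of small Lipschitz norm.

Fix a unit vector $v\in P$ and $\varepsilon>0$, and let $R$ be large. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le p\le CR^{2b\varepsilon}$ and an integral class $k\in H_x$ with $|k-p\,h_F(v)|\le CR^{-2\varepsilon}$. Since $H_x=h_F(\R^d)\oplus H^0_x$, we can write
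$$k=h_F(\lambda)+h,\qquad h\in H^0_x,\qquad|h|+|\lambda-pv|\le CR^{-2\varepsilon}.$$
Let $f=f_k\cdot e(\langle\lambda,g_F\rangle)$. By \eqref{eq:circle} and \eqref{eq:hF},
\begin{equation}\label{eq:eig}
f(\varphi_tT)=e\big(\langle\lambda,F(T,t)\rangle+c_h(T,t)\big)f(T).
\end{equation}
The function $f$ has modulus one. It is local with a radius independent of $R$, and it is $O(p)$-Lipschitz along orbits. So $\|f\|_L\le CR^{2b\varepsilon}$.

Let $s\in P$ with $|s|\le\sqrt dR$, and define $t$ by $F(T,t)=s$. Since $F$ is bi-Lipschitz and $s$ is balanced,
$$|t-s|\le C|F(T,t)-F(T,s)|=C|s-F(T,s)|\le CR^\varepsilon .$$
With \eqref{eq:bal} this gives $|c_h(T,t)|\le|c_h(T,s)|+C|h||t-s|\le CR^{-\varepsilon}$. By \eqref{eq:eig},
$$\|U_sf-e(\langle\lambda,s\rangle)f\|_\infty\le CR^{-\varepsilon}.$$
Hence $\|\mathcal A^P_R(f,\lambda)\|_{L^2}\ge1-CR^{-\varepsilon}$, and \eqref{eq:hof} gives $\mu_f(\Sl_P(\lambda,R^{-1/2}))\ge1/2$ for large $R$. This slab does not contain $0$, because $|\Pi_P\lambda|\ge1/2$. So its mass is unchanged when we subtract the average of $f$. If \eqref{eq:pwm} held, we would get $1/2\le CR^{4b\varepsilon-\gamma/2}$ for all large $R$. This is false when $\varepsilon<\gamma/(8b)$.
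\end{proof}

Together with Proposition \ref{prop:u}, this completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Here $x$ is a fixed point of $\sigma$, so we drop it from the notation, and $L_n=\ell^n$. Suppose that $P\ne\{0\}$. We first show that $H^0\subset Z(P)$.

By Lemma \ref{lem:reg}, $\Gamma(P)$ is spanned by the classes of finitely many $K$-regular returns $(\tau,z)$ with $\dist(\tau,P)\le1/2$. Take one of them, and let $\tau^\parallel=\Pi_P\tau$ and $\tau^\perp=\tau-\tau^\parallel$. For $h\in H^0$ consider
$$G(T)=h_n(z)-c_h(T,L_n\tau^\perp).$$
This function has mean $h_n(z)$, and it is $L_n$-local for large $n$. If $T^{(n)}\in E(\tau,z)$, then \eqref{eq:period} and \eqref{eq:bal} give
$$G(T)=c_h(\varphi_{L_n\tau^\perp}T,L_n\tau^\parallel)=O(L_n^\varepsilon).$$
Applying \eqref{eq:reg} to $|G|$ yields $h_n(z)=O(L_n^\varepsilon)$ for every $\varepsilon>0$. So $h\in Z(P)$.

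The space $\Gamma(P)$ is spanned by integral classes, so $A$ acts on $H/\Ann(P)$ by a rational matrix. Its eigenvalues on $Z(P)/\Ann(P)$ have modulus at most one. The remaining quotient $H/Z(P)$ is nonzero by Proposition \ref{prop:u}, and it is a quotient of $H/H^0$. By \eqref{eq:step} we have $\bar c_{Ah}=\ell\,\bar c_h$, so $A$ acts on $H/H^0$ as multiplication by $\ell$. Thus $\ell$ is an eigenvalue of a rational matrix which has no other eigenvalue outside the closed unit disk. This contradicts the existence of $\ell'$.

Hence $P=\{0\}$, and $\dim Z^+>d$ by Proposition \ref{prop:u}. Now apply Theorem \ref{thm:main}(i) with $D$ equal to the whole unit sphere.
\end{proof}

\begin{thebibliography}{RRS}

\bibitem[AP]{AP} J. E. Anderson and I. F. Putnam, \emph{Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem[BS1]{BS1} A. I. Bufetov and B. Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. 260 (2014).

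\bibitem[BS2]{BS2} A. I. Bufetov and B. Solomyak, \emph{H\"older regularity for the spectrum of translation flows}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem[CS]{CS} A. Clark and L. Sadun, \emph{When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[DK]{DK} F. M. Dekking and M. Keane, \emph{Mixing properties of substitutions}, Z. Wahrsch. Verw. Gebiete 42 (1978).

\bibitem[F]{F} G. Forni, \emph{Twisted translation flows and effective weak mixing}, J. Eur. Math. Soc. 24 (2022).

\bibitem[GM]{GM} F. G\"ahler and G. R. Maloney, \emph{Cohomology of one-dimensional mixed substitution tiling spaces}, Topology Appl. 160 (2013).

\bibitem[Hof]{Hof} A. Hof, \emph{On scaling in relation to singular spectra}, Comm. Math. Phys. 184 (1997).

\bibitem[Hos]{Host} B. Host, \emph{Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems 6 (1986).

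\bibitem[JS]{JS} A. Julien and L. Sadun, \emph{Tiling deformations, cohomology, and orbit equivalence of tiling spaces}, Ann. Henri Poincar\'e 19 (2018).

\bibitem[KP]{KP} J. Kellendonk and I. F. Putnam, \emph{The Ruelle--Sullivan map for actions of $\R^n$}, Math. Ann. 334 (2006).

\bibitem[M]{M} J. Marshall-Maldonado, \emph{Quantitative weak mixing of self-affine tilings}, arXiv:2408.13228.

\bibitem[MS]{MS} J. Marshall-Maldonado and B. Solomyak, \emph{Quantitative weak mixing for typical Salem substitution suspension flows}, arXiv:2601.15035.

\bibitem[RRS]{RRS} E. A. Robinson Jr., J. Rosenblatt and A. A. \c Sahin, \emph{Directional ergodicity and weak mixing for actions of $\R^d$ and $\Z^d$}, arXiv:2203.06710. The conjecture is quoted from the version with this title; the paper was later retitled.

\bibitem[Ru]{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979).

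\bibitem[Sa]{Sa} L. Sadun, \emph{Topology of tiling spaces}, University Lecture Series 46, Amer. Math. Soc., 2008.

\bibitem[So1]{So1} B. Solomyak, \emph{Nonperiodicity implies unique composition for self-similar translationally finite tilings}, Discrete Comput. Geom. 20 (1998).

\bibitem[So2]{So2} B. Solomyak, \emph{Eigenfunctions for substitution tiling systems}, Adv. Stud. Pure Math. 49 (2007), 433--454.

\bibitem[ST]{ST} B. Solomyak and R. Trevi\~no, \emph{Spectral cocycle for substitution tilings}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem[T]{T} R. Trevi\~no, \emph{Quantitative weak mixing for random substitution tilings}, arXiv:2006.16980.

\bibitem[V]{V} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\end{thebibliography}
\end{document}
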